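\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{paragr}[Theorem]{}

\def\CO{{\mathcal{O}}} \def\CF{{\mathcal{F}}} \def\CD{{\mathcal{D}}}
\def\OG{{\mathcal{O}G}} \def\OH{{\mathcal{O}H}}
\def\OP{{\mathcal{O}P}} \def\OX{{\mathcal{O}X}}
\def\Z{{\mathbb{Z}}} \def\Q{{\mathbb{Q}}}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\Br{\mathrm{Br}}
\def\End{\mathrm{End}} \def\Hom{\mathrm{Hom}} \def\Ext{\mathrm{Ext}}
\def\Irr{\mathrm{Irr}} \def\IBr{\mathrm{IBr}} \def\Ind{\mathrm{Ind}}
\def\Id{\mathrm{Id}} \def\Tr{\mathrm{Tr}} \def\op{\mathrm{op}}
\def\foc{\mathfrak{foc}} \def\hyp{\mathfrak{hyp}}
\def\ten{\otimes} \def\tenO{\otimes_{\mathcal{O}}}
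\def\tenOP{\otimes_{\mathcal{O}P}}

\title{On congruence automorphisms and hyperfocal quotients of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $B$ be a block of a finite group over a complete discrete valuation
ring of characteristic zero, with defect group $P$ and fusion system
$\CF$. We show that every automorphism of $B$ which is trivial over the
residue field is, up to an inner automorphism, the twist by a linear
character of $P/\foc(\CF)$. We show further that the isomorphism class of
$P/\hyp(\CF)$, and hence that of $P/\foc(\CF)$, is invariant under stable
equivalences of Morita type, which answers a question of Linckelmann.
Moreover, Morita equivalent blocks have Morita equivalent hyperfocal
subalgebras. The proofs use an archimedean estimate for generalised
decomposition numbers and Weiss' criterion for permutation modules.
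\end{abstract}

\section{Introduction}

We fix a prime $p$ and a complete discrete valuation ring $\CO$ of
characteristic zero, with uniformiser $\pi$, field of fractions $K$, and
residue field $k$ of characteristic $p$. Whenever we consider blocks of a
finite group $G$, we assume that $k$ contains a primitive $|G|_{p'}$-th
root of unity. A bar denotes reduction modulo $\pi$.

Let $B$ be a block algebra of $\OG$ with defect group $P$, let
$i\in B^P$ be a source idempotent, and let $\CF$ be the fusion system on
$P$ determined by $i$. We write $\foc(\CF)$ and $\hyp(\CF)$ for its focal
and hyperfocal subgroups. For $r\geq 1$, let $\Aut_r(B)$ consist of the
$\CO$-algebra automorphisms of $B$ which are congruent to the identity
modulo $\pi^r$, and let $\Out_r(B)$ be its image in $\Out(B)$. Thus
$\Out_1(B)$ is the kernel of the reduction map from the Picard group of
$B$ to that of $\bar B$.

Suppose for the moment that $\CO$ contains a primitive $|G|$-th root of
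unity. Linckelmann constructed in \cite[Theorem 1.1]{Lin} an injective
group homomorphism
$$\Phi : \Hom(P/\foc(\CF),\CO^\times)\to \Out_1(B)$$
such that $\Phi(\zeta)$ is represented by some $\gamma\in\Aut_1(B)$ with
$\gamma(ui)=\zeta(u)ui$ for $u\in P$. He showed that
$\chi\circ\gamma=\zeta*\chi$ for $\chi\in\Irr(B)$, where $*$ is the
construction of Brou\'e and Puig \cite{BrPu}. Now let $m$ be defined by
$\pi^m\CO=(1-\tau_p)\CO$, where $\tau_p$ is a primitive $p$-th root of
unity. For $\CO$ finite over $\Z_p$ he proved, using a theorem of Weiss
and arguments of Hertweck and Kimmerle \cite{HeKi}, that $\Phi$ maps the
characters of order at most $p$ onto $\Out_m(B)$. That method gives no
upper bound for $\Out_r(B)$ when $r<m$. Our first result determines all
of these groups, for every $\CO$.

\begin{Theorem}\label{main}
Let $B$ be a block of $\OG$ with a nontrivial defect group $P$, source
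idempotent $i\in B^P$ and associated fusion system $\CF$.

\smallskip\noindent (i)
If $\CO$ contains a primitive $|G|$-th root of unity, then $\Phi$ is an
isomorphism. In particular, $\Out_1(B)\cong P/\foc(\CF)$.

\smallskip\noindent (ii)
For arbitrary $\CO$ there is an isomorphism
$\Hom(P/\foc(\CF),\CO^\times)\cong\Out_1(B)$ which agrees with $\Phi$
after extension of scalars. For every $r\geq 1$ it restricts to an
isomorphism
$$\Hom(P/\foc(\CF),\,1+\pi^r\CO)\cong\Out_r(B)\ .$$
If the class of $\beta\in\Aut_1(B)$ corresponds to $\zeta$, then the
bimodule ${}_\beta B$ is isomorphic to a direct summand of
$Bi\tenOP{}_\zeta(iB)$.
\end{Theorem}

Here ${}_\beta B$ is $B$ with the left action twisted by $\beta$, and
${}_\zeta(iB)$ is $iB$ with $u\in P$ acting on the left as $\zeta(u)u$.
The case $r=m$ of (ii) contains \cite[Theorem 1.1 (ii)]{Lin}.

Boltje, Kessar and Linckelmann \cite{BKL} described the subgroups of the
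Picard group of $B$ given by bimodules with linear or endopermutation
source. The point of Theorem \ref{main} is that nothing is assumed about
sources. It is a folklore conjecture that all Morita equivalences between
blocks over $\CO$ have endopermutation source; see \cite[\S 1]{Huang},
and see \cite{LiMa} for self-equivalences of blocks with a normal defect
group and $p$ odd. We do not prove this conjecture, but Theorem
\ref{main} shows that its conclusion can be tested over $k$.

\begin{Corollary}\label{cor-source}
Suppose that $k$ is algebraically closed. Let $M$ be an indecomposable
bimodule inducing a Morita equivalence, or a stable equivalence of Morita
type, between two blocks over $\CO$ with nontrivial defect groups. If
$\bar M$ has an endopermutation source, then so has $M$.
\end{Corollary}

For $\beta\in\Aut_r(B)$, the map $\pi^{-r}(\beta-\Id)$ induces a
derivation on $B/\pi^rB$. The classes of these \emph{integrable}
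derivations form a subgroup $HH^1_B(B/\pi^rB)$ of $HH^1(B/\pi^rB)$, which
is computed for $r=m$ in \cite[Theorem 1.7]{Lin}.

\begin{Corollary}\label{cor-HH}
With the notation of \ref{main}, for every $r\geq 1$ we have
$$HH^1_B(B/\pi^rB)\cong
\Hom(P/\foc(\CF),1+\pi^r\CO)\,/\,\Hom(P/\foc(\CF),1+\pi^{2r}\CO)\ .$$
\end{Corollary}

By \cite[Corollary 1.5]{Lin}, stable equivalences of Morita type preserve
the rank of $P/\foc(\CF)$, and it is asked there whether they preserve
its isomorphism class. The answer is positive, even for the larger and
possibly nonabelian group $P/\hyp(\CF)$. Recall from Puig \cite{Puighyp}
that for $k$ algebraically closed the source algebra $A=iBi$ is graded by
$P/\hyp(\CF)$, with identity component a hyperfocal subalgebra $A_1$.

\begin{Theorem}\label{hyp}
Let $B$, $B'$ be blocks of $\OG$, $\OG'$ with nontrivial defect groups
$P$, $P'$, source algebras $A$, $A'$ and associated fusion systems $\CF$,
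$\CF'$. Suppose that $B$ and $B'$ are stably equivalent of Morita type.

\smallskip\noindent (i)
We have $P/\hyp(\CF)\cong P'/\hyp(\CF')$ and
$P/\foc(\CF)\cong P'/\foc(\CF')$.

\smallskip\noindent (ii)
Suppose that $k$ is algebraically closed, and let $M$ be an
indecomposable $A$-$A'$-bimodule inducing a stable equivalence of Morita
type. For a suitable identification of $P/\hyp(\CF)$ with
$P'/\hyp(\CF')$, the bimodule $M$ admits a grading by this group which is
compatible with the gradings of $A$ and $A'$. If $M$ induces a Morita
equivalence, then its identity component induces a Morita equivalence
between $A_1$ and $A'_1$.
\end{Theorem}

\begin{Remark}
The case $\hyp(\CF)=1$ of \ref{hyp} (i) is Puig's theorem that stable
equivalences of Morita type over $\CO$ preserve nilpotent blocks and
their defect groups \cite[\S 8]{Puigbook}. Equivalences with
endopermutation source preserve the whole fusion system
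\cite[7.6]{Puigbook}. For general equivalences, Li \cite{Li} identifies
quotients of $P$ and $P'$ by subgroups which depend on a vertex of the
bimodule. One cannot replace $\CO$ by $k$ in the assertion on
$P/\hyp(\CF)$, since nonisomorphic $2$-groups may have isomorphic group
algebras over $k$ \cite{GMR}. We do not decide whether $P\cong P'$ in
\ref{hyp}.
\end{Remark}

\begin{Remark}
The proof of Theorem \ref{main} uses $\Phi$ and its action on characters
from \cite{Lin}, but not Weiss' theorem. It plays a congruence modulo
$\pi$ against an inequality in $\mathbb{C}$, in the spirit of the
Berman--Higman theorem on torsion units in integral group rings; see
Robinson \cite{Rob} for earlier work on central units in blocks. The
proof of Theorem \ref{hyp} is independent of this. Applying Weiss'
criterion to bimodules is an idea of Weiss \cite{Weiss}, used also in
\cite{Puigbook}; here we apply it to deformations of $A$ over group
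algebras of $p$-groups.
\end{Remark}

\section{Background material}\label{background}

\begin{paragr}\label{block-para}
The facts on blocks in this paragraph can be found in \cite{LiII} and
\cite{Thev}. Let $B$, $P$, $i$, $\CF$ be as in \ref{main}, set $A=iBi$,
and identify $P$ with $Pi\subseteq A^\times$ where convenient. For
$Q\leq P$ there is a unique block idempotent $e_Q$ of $\CO C_G(Q)$ with
$\Br_Q(i)\in kC_G(Q)\bar e_Q$. If $R\leq Q$ and $j$ is a primitive
idempotent in $(\OG)^Q$ with $0\neq\Br_Q(j)\in kC_G(Q)\bar e_Q$, then
$\Br_R(j)\in kC_G(R)\bar e_R$. We write $e_u=e_{\langle u\rangle}$. Every
$B$-Brauer element is conjugate to some $(u,e_u)$ with $u\in P$, and if
$u$, $v$ are $\CF$-conjugate, then $(u,e_u)$, $(v,e_v)$ are
$G$-conjugate.

The subgroup $\foc(\CF)$ is generated by the elements $u^{-1}\phi(u)$
with $u\in Q\leq P$ and $\phi\in\Aut_\CF(Q)$. Allowing only $\phi$ of
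order prime to $p$ gives $\hyp(\CF)$. The group $P/\foc(\CF)$ is the
abelianisation of $P/\hyp(\CF)$.

The algebra $A$ is symmetric, has a $P\times P$-stable basis, and is free
over $\OP$ on either side, of rank prime to $p$. The algebra $A^P$ is
local. As bimodules, $B$ is a direct summand of $Bi\tenOP iB$, and the
multiplication map $A\tenOP A\to A$ splits. If $Q$ is $\CF$-centric and
$\phi\in\Aut_\CF(Q)$, then the Brauer quotient of $A$ for the action
$a\mapsto\phi(u)au^{-1}$ of $Q$ is nonzero \cite[Theorem 8.7.1]{LiII}.

Class functions on $G$ are extended linearly to $\OG$. We denote by
$\theta$ the character of the $B$-module $Bi\tenOP\CO$. Then $\theta(i)$
is the rank of $A$ over $\OP$. Since $\theta(ui)\equiv\theta(i)$ modulo
$\pi$, we have $\theta(ui)\in\CO^\times$ for all $u\in P$.
\end{paragr}

\begin{paragr}\label{dec-para}
Suppose that $\CO$ contains a primitive $|G|$-th root of unity, and let
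$\xi$ generate the finite group of $p$-power roots of unity in $\CO$. We
regard $\Q(\xi)$ also as a subfield of $\mathbb{C}$, and write $Y^*$ for
the conjugate transpose of a matrix $Y$ over $\Q(\xi)$.

For a $p$-element $u\in G$ let $D_u=(d^u_{\chi\varphi})$ be the matrix of
generalised decomposition numbers, with rows indexed by $\Irr(G)$ and
columns by $\IBr(C_G(u))$. Its entries lie in $\Z[\xi]$, and
$D_{u^{-1}}$ is the complex conjugate of $D_u$. The matrix
$C_u=D_u^*D_u$ is the Cartan matrix of $C_G(u)$, so its determinant is a
power of $p$, and $D_u^*D_v=0$ if $u$, $v$ are not conjugate. See
\cite[Chapter 5]{Nav}.

For an idempotent $j\in(\OG)^{\langle u\rangle}$ let $m_u(j)$ be the
column vector whose $\varphi$-entry is the rank of
$\Br_{\langle u\rangle}(j)$ on a simple module affording $\varphi$. By
Puig's description of generalised decomposition numbers
\cite[\S 43]{Thev}, we have
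\begin{equation}\label{puig}
(\chi(uj))_{\chi\in\Irr(G)}=D_u\,m_u(j)\ .
\end{equation}
For $\chi\in\Irr(B)$ and $\zeta\in\Hom(P/\foc(\CF),\CO^\times)$, the
character $\zeta*\chi\in\Irr(B)$ is determined by
$d^u_{\zeta*\chi,\varphi}=\zeta(u)d^u_{\chi\varphi}$ for all $u\in P$ and
$\varphi\in\IBr(e_u)$.
\end{paragr}

\begin{paragr}\label{lattice-para}
All modules are finitely generated, and a lattice is an $\CO$-free
module. Bimodules for two groups are viewed as modules for their product
via $(g,h)\cdot x=gxh^{-1}$. Homomorphisms between the reductions of
$p$-permutation lattices lift to $\CO$.

Two automorphisms $\beta$, $\gamma$ of $B$ have the same class in
$\Out(B)$ if and only if ${}_\beta B\cong{}_\gamma B$. If $N$ is an
$\CO$-free $B$-$B$-bimodule with $N/\pi^rN\cong B/\pi^rB$, then
$N\cong{}_\beta B$ for some $\beta\in\Aut_r(B)$. Indeed, a preimage $n$
of $1$ generates $N$ freely on the right, and $bn=n\beta(b)$ defines
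$\beta$. We include proofs of some further standard lifting properties.
\end{paragr}

\begin{Lemma}\label{lifting}
Let $H$ be a finite group and let $U$, $U'$ be $\OH$-lattices.

\smallskip\noindent (i)
The map $\Hom_{\OH}(U',U)\to\Hom_{kH}(\bar U',\bar U)$ is surjective if
and only if the rank of the left side equals the dimension of the right
side.

\smallskip\noindent (ii)
If $U'$ is a $p$-permutation lattice with the same character as $U$, and
$\bar U'\cong\bar U$, then $U'\cong U$.

\smallskip\noindent (iii)
Let $W$ be an $\OH$-module such that $\End_{\OH}(W)\to\End_{kH}(\bar W)$
is surjective. Then direct summands of $\bar W$ lift to direct summands
of $W$, and two direct summands of $W$ with isomorphic reductions are
isomorphic.

\smallskip\noindent (iv)
If $\bar U=V_0\oplus W_0$ with
$\Ext^1_{kH}(V_0,W_0)=0=\Ext^1_{kH}(W_0,V_0)$, then this decomposition
lifts to $U$.
\end{Lemma}

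\begin{proof}
Statement (i) holds because $\Hom_{\OH}(U',U)$ is pure in
$\Hom_\CO(U',U)$. In (ii), the rank of $\Hom_{\OH}(U',U)$ equals that of
$\End_{\OH}(U')$, which is the dimension of $\End_{kH}(\bar U')$. By (i)
an isomorphism $\bar U'\cong\bar U$ lifts, and any lift is an
isomorphism. For (iii), lift idempotents, respectively a pair of mutually
inverse isomorphisms, and apply Nakayama's lemma.

For (iv), choose a basis of $U$ lifting bases of $V_0$ and $W_0$. Suppose
that the matrices of $H$ are block diagonal modulo $\pi^n$, where
$n\geq1$. The two off-diagonal blocks, divided by $\pi^n$, reduce to
$1$-cocycles representing classes in the two $\Ext$-groups. They are
coboundaries, so a base change congruent to $1$ modulo $\pi^n$ makes the
matrices block diagonal modulo $\pi^{n+1}$. These base changes converge.
\end{proof}

The next result is due to Weiss for $\CO=\Z_p$. For arbitrary $\CO$ it is
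proved by MacQuarrie, Symonds and Zalesskii.

\begin{Theorem}[{\cite[Theorem 2]{Weiss}, \cite[Theorem 1.2]{MSZ}}]
\label{weiss}
Let $S$ be a finite $p$-group, $X$ a normal subgroup of $S$, and $L$ an
$\CO S$-lattice. If $L$ is free over $\OX$ and $L^X$ is a permutation
$\CO(S/X)$-module, then $L$ is a permutation $\CO S$-module.
\end{Theorem}

\section{On automorphisms and generalised decomposition numbers}
\label{decSection}

In this section $\CO$ contains a primitive $|G|$-th root of unity, and we
use the notation from \ref{block-para} and \ref{dec-para}. We will prove
the following.

\begin{Theorem}\label{scalar}
For every $\beta\in\Aut_1(B)$ there is
$\zeta\in\Hom(P/\foc(\CF),\CO^\times)$ such that
$\chi\circ\beta=\zeta*\chi$ for all $\chi\in\Irr(B)$.
\end{Theorem}

The first lemma will imply that $\beta$ respects $p$-sections.

\begin{Lemma}\label{sections}
Let $\tau$ be an endomorphism of the $\CO$-module of $\CO$-valued class
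functions on $G$ which is congruent to the identity modulo $\pi$. Write
$\tau(\chi)=\sum_\psi T_{\chi\psi}\psi$, where $\chi,\psi\in\Irr(G)$.
Suppose that $T$ is a monomial matrix whose nonzero entries are powers of
$\xi$. Then for every $p$-element $u\in G$ there is a matrix $Y_u$ over
$\Z[\xi]$ such that
$$TD_u=D_uY_u\quad\text{and}\quad Y_u^*C_uY_u=C_u\ .$$
\end{Lemma}

\begin{proof}
Let $v$ run over representatives of the conjugacy classes of
$p$-elements, $u$ being one of them. For $\varphi\in\IBr(C_G(v))$ let
$\varphi_v$ be the class function which vanishes outside the $p$-section
of $v$ and satisfies $\varphi_v(vs)=\varphi(s)$ for $p'$-elements
$s\in C_G(v)$. Brauer character tables are invertible over $\CO$, so the
$\varphi_v$ form an $\CO$-basis of the $\CO$-valued class functions. The
matrix of $\tau$ in this basis, with images written as rows, has blocks
$Y_{vw}$ with entries in $\CO$, and it is congruent to the identity
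modulo $\pi$. Since $\chi=\sum_{v,\varphi}d^v_{\chi\varphi}\varphi_v$, we
have
$$TD_u=\sum_v D_vY_{vu}\ ,\quad\text{hence}\quad
Y_{vu}=C_v^{-1}D_v^*TD_u\ .$$
Thus the entries of $Y_{vu}$ lie in $\CO\cap\Z[\xi,1/p]$. This ring is
$\Z[\xi]$, because $\Z[\xi]$ has only one prime ideal above $p$. Set
$Y_u=Y_{uu}$. Then $\det(Y_u)$ is an algebraic integer, and it is nonzero
since it is congruent to $1$ modulo $\pi$.

As $T^*T=1$, the orthogonality relations give
$$C_u=Y_u^*C_uY_u+\sum_{v\neq u}Y_{vu}^*C_vY_{vu}\ .$$
Apply any embedding $\sigma:\Q(\xi)\to\mathbb{C}$; it commutes with
complex conjugation. The first term on the right becomes positive
definite and the others positive semidefinite. Taking determinants yields
$|\sigma(\det Y_u)|\leq1$, with equality only if $Y_{vu}=0$ for all
$v\neq u$. The product of the numbers $|\sigma(\det Y_u)|$ over all
$\sigma$ is a positive integer. Hence equality holds, and both assertions
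follow.
\end{proof}

\begin{Lemma}\label{central}
Let $H$ be a subgroup of $G$ and $e$ a block idempotent of $\OH$. Let
$z\in Z(\OH e)$ have $p$-power order, and suppose that $\bar z=\bar e$.
Then $z=\omega e$ for some power $\omega$ of $\xi$.
\end{Lemma}

\begin{proof}
Apply \ref{sections} to $H$ and the map given by
$\tau(f)(h)=f((z+1-e)h)$. The matrix $T$ is diagonal, with entry
$\chi(z)/\chi(1)$ at $\chi\in\Irr(e)$. It is unitary and preserves the
column space of the decomposition matrix $D_1$ of $H$. It therefore
commutes with the orthogonal projection $D_1C_1^{-1}D_1^*$ onto that
space. The $(\chi,\psi)$-entry of this projection is
$|H|^{-1}\sum_s\chi(s)\psi(s^{-1})$, the sum taken over the $p'$-elements
of $H$. Joining $\chi$ and $\psi$ when this number is nonzero makes
$\Irr(e)$ a connected graph \cite[Theorem 3.19]{Nav}. Thus
$\chi(z)/\chi(1)$ is constant on $\Irr(e)$.
\end{proof}

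For the rest of this section fix $\beta\in\Aut_1(B)$, and extend it to
$\OG$ by the identity on the other blocks. Lemma \ref{sections} applies
to $\tau(f)=f\circ\beta$, for which $T$ is a permutation matrix. We keep
the resulting matrices $Y_u$. By (\ref{puig}), for any idempotent
$j\in(\OG)^{\langle u\rangle}$ we have
\begin{equation}\label{puig2}
(\chi(\beta(uj)))_{\chi\in\Irr(G)}=D_uY_u\,m_u(j)\ .
\end{equation}
Call $u\in P$ \emph{good} if there is a power $\zeta(u)$ of $\xi$ such
that $Y_ux=\zeta(u)x$ for all column vectors $x$ supported on
$\IBr(e_u)$. In that case (\ref{puig}) and (\ref{puig2}) give
\begin{equation}\label{good}
\chi(\beta(uj))=\zeta(u)\chi(uj)\quad\text{whenever}\quad
\Br_{\langle u\rangle}(j)\in kC_G(u)\bar e_u\ .
\end{equation}
Every idempotent $j$ in $\OG$ is conjugate to $\beta(j)$, so $1$ is good,
with $\zeta(1)=1$.

\begin{Lemma}\label{hom}
If all elements of a subgroup $R$ of $P$ are good, then $\zeta$ is a
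group homomorphism on $R$.
\end{Lemma}

\begin{proof}
The functions $\theta_0(v)=\theta(vi)$ and
$\theta_1(v)=\theta(\beta(vi))$ are characters of $R$, and
$\theta_1=\zeta\theta_0$ by (\ref{good}). The determinant $n$ of
multiplication by $\theta_0$ on $\Z\Irr(R)$ is a product of values of
$\theta_0$. These lie in $\CO^\times$, so $n$ is an integer prime to $p$.
There is $\theta_2\in\Z\Irr(R)$ with $\theta_0\theta_2=n$, and hence
$n\zeta=\theta_1\theta_2\in\Z\Irr(R)$. For $\psi\in\Irr(R)$ it follows
that $n\langle\zeta,\psi\rangle\in\Z$. Since
$|R|\langle\zeta,\psi\rangle$ is an algebraic integer, we get
$\langle\zeta,\psi\rangle\in\Z$. Thus $\zeta$ is a generalised character
whose values are roots of unity, with $\zeta(1)=1$. It has norm $1$, so
it is a linear character.
\end{proof}

The next two lemmas form the induction step. Let $1\neq u\in P$ and set
$$Q=\langle u\rangle\ ,\quad R=\langle u^p\rangle\ ,\quad H=C_G(u)\ ,
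\quad e=e_u\ .$$
Assume that all elements of $R$ are good. Using \ref{hom}, extend
$\zeta|_R$ to a homomorphism $\lambda:Q\to\CO^\times$.

\begin{Lemma}\label{local}
Let $j$ be a primitive idempotent in $(\OG)^Q$ with
$0\neq\Br_Q(j)\in kH\bar e$. There are a projective right $\OH$-module
$V$ with $\bar V\cong\Br_Q(j)kH$ and an automorphism $z$ of $V$ with
$z^p=\Id$ and $\bar z=\Id$, such that for every $p'$-element $s\in H$ the
trace of $x\mapsto z(x)s^{-1}$ on $V$ is
\begin{equation}\label{trace}
\lambda(u)^{-1}\sum_{\varphi\in\IBr(H)}
(C_uY_u\,m_u(j))_\varphi\ \varphi(s^{-1})\ .
\end{equation}
\end{Lemma}

\begin{proof}
Let $U=\beta(j)\OG$, with $(v,g)\in Q\times G$ acting by
$x\mapsto\lambda(v)^{-1}\beta(v)xg^{-1}$. Then $\bar U=\bar jkG$ with the
usual action, and the character of $U$ takes at $(v,g)$ the value
$$\lambda(v)^{-1}\sum_{\chi\in\Irr(G)}\chi(\beta(vj))\chi(g^{-1})\ .$$
By (\ref{puig2}) and $D_u^*D_u=C_u$, its value at $(u,us)$ is
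(\ref{trace}). By \ref{block-para} and (\ref{good}), it agrees on
$R\times G$ with the character of $j\OG$. So \ref{lifting} (ii) shows
that the restriction of $U$ to $R\times G$ is a $p$-permutation lattice.

We now restrict to $Q\times H=\Delta Q\times(1\times H)$, where
$\Delta Q=\{(v,v)\mid v\in Q\}$. The module $\bar U$ is a direct summand
of $kG=kH\oplus k[G\setminus H]$. By the Krull--Schmidt theorem,
$\bar U=V_0\oplus W_0$ with $V_0$ isomorphic to a summand of $kH$ and
$W_0$ isomorphic to a summand of $k[G\setminus H]$. The group $\Delta Q$
acts trivially on $V_0$. Since $Q$ is cyclic, the stabiliser in
$\Delta Q$ of any element of $G\setminus H$ lies in $\Delta R$. Taking
Brauer quotients at $\Delta Q$ gives $V_0\cong\Br_Q(j)kH$.

Set $N=U^{\Delta R}$ and $Z=\Delta Q/\Delta R$. Then $N$ is a pure
sublattice of $U$ and a module for $Z\times H$. As $U$ is a permutation
module for $\Delta R$, we have
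$$\bar N=\bar U^{\Delta R}=V_0\oplus W_0^{\Delta R}\ .$$
The group $Z$ permutes the $\Delta R$-orbits on $G\setminus H$ freely, so
$W_0^{\Delta R}$ is free over $kZ$. On the other hand, $V_0$ is a summand
of $\Ind_Z^{Z\times H}(k)$. By Shapiro's lemma, $\Ext^1$ over
$k(Z\times H)$ between these two modules vanishes in both directions.
Thus \ref{lifting} (iv) yields $N=V\oplus W$, with $\bar V=V_0$ and with
$W$ free over $\CO Z$. The lattice $V$ is projective over $\OH$ because
$V_0$ is projective over $kH$. Let $z$ be the action of $(u,u)$ on $V$.
Then $z^p=\Id$ and $\bar z=\Id$.

It remains to show that $(u,us)=(u,u)(1,s)$ has trace zero on $W$ and on
$U/N$. For $W$ this holds because $W$ is projective for
$Z\times\langle s\rangle$. For $U/N$, set
$$S=\Delta Q\times\langle(1,s)\rangle\ ,\qquad
S_1=\Delta R\times\langle(1,s)\rangle\ .$$
The stabilisers in $S$ of elements of $G\setminus H$ lie in $S_1$, so
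$W_0$ is relatively $S_1$-projective as a $kS$-module. Hence the
projection of $\bar U$ onto $W_0$ along $V_0$ equals
$\Tr_{S_1}^S(\bar h)$ for some $\bar h\in\End_{kS_1}(\bar U)$. Since
$S_1\leq R\times G$, we can lift $\bar h$ to $h\in\End_{\CO S_1}(U)$. The
map $h$ preserves $N$, so it induces an endomorphism $h'$ of $U/N$. As
$V_0\subseteq\bar N$, the map $\Tr_{S_1}^S(h')$ reduces to the identity,
and is therefore invertible. By Higman's criterion $U/N$ is relatively
$S_1$-projective. The $p$-part $(u,u)$ of $(u,us)$ is not in $S_1$, so
the trace of $(u,us)$ on $U/N$ is zero by Green's theorem on zeros of
characters \cite[(19.27)]{CR}.
\end{proof}

\begin{Lemma}\label{step}
The element $u$ is good.
\end{Lemma}

\begin{proof}
Choose primitive idempotents $j_1,\dots,j_n$ in $(\OG)^Q$ whose images
under $\Br_Q$ form a primitive decomposition of $\bar e$. Let
$(V_a,z_a)$ be the pair given by \ref{local} for $j_a$. Then
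$\bigoplus_aV_a\cong e\OH$. Under such an isomorphism $\bigoplus_az_a$ is
left multiplication by an element $z\in\OH e$ with $z^p=e$ and
$\bar z=\bar e$. The trace of $x\mapsto zxs^{-1}$ on $e\OH$ is
$\sum_{\psi\in\Irr(H)}\psi(z)\psi(s^{-1})$.

Let $E$ be the decomposition matrix of $H$, so that $E^*E=C_u$. Consider
the column vectors $y=(\psi(z))_{\psi\in\Irr(H)}$ and
$d=\sum_am_u(j_a)$. The $\varphi$-entry of $d$ is $\varphi(1)$ for
$\varphi\in\IBr(e)$, and zero otherwise. Summing (\ref{trace}) over $a$
and using the linear independence of Brauer characters, we obtain
$$E^*y=\lambda(u)^{-1}C_uY_ud\ .$$
This says that $\lambda(u)^{-1}EY_ud$ is the orthogonal projection of $y$
onto the column space of $E$. Since $Y_u^*C_uY_u=C_u$, it follows that
$$\sum_{\psi\in\Irr(e)}|\psi(z)|^2\ \geq\ \|EY_ud\|^2=\|Ed\|^2
=\sum_{\psi\in\Irr(e)}\psi(1)^2\ .$$
But $\psi(z)$ is a sum of $\psi(1)$ roots of unity of order dividing $p$.
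Hence $|\psi(z)|=\psi(1)$, and $z$ acts as a scalar on every simple
$KHe$-module. Thus $z$ is central, and \ref{central} gives $z=\omega e$.

Consequently each $z_a$ is multiplication by $\omega$. The trace of
$x\mapsto xs^{-1}$ on the projective module $V_a$ is
$\sum_\varphi(C_um_u(j_a))_\varphi\,\varphi(s^{-1})$. Comparing with
(\ref{trace}) yields $Y_um_u(j_a)=\lambda(u)\omega\,m_u(j_a)$. Every
standard basis vector indexed by $\IBr(e)$ occurs among the $m_u(j_a)$,
so $u$ is good, with $\zeta(u)=\lambda(u)\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
By \ref{step} and induction on the order, every $u\in P$ is good. By
\ref{hom}, $\zeta$ is a homomorphism on $P$. The relation $TD_u=D_uY_u$
now reads
$$d^u_{\chi\circ\beta,\varphi}=\zeta(u)d^u_{\chi\varphi}\qquad
(\chi\in\Irr(G),\ \varphi\in\IBr(e_u))\ .$$
Conjugate Brauer elements give the same columns of generalised
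decomposition numbers, and these columns are nonzero. Thus $\zeta$ is
constant on $\CF$-conjugacy classes, that is,
$\foc(\CF)\leq\ker(\zeta)$. The result follows from the description of
$\zeta*\chi$ in \ref{dec-para}.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), let $\beta\in\Aut_1(B)$ and let $\zeta$ be as in \ref{scalar}.
Let $\gamma\in\Aut_1(B)$ represent $\Phi(\zeta)$. By
\cite[Theorem 1.1 (i)]{Lin}, the automorphism
$\alpha=\beta\circ\gamma^{-1}$ fixes all characters in $\Irr(B)$. Hence
the $\CO(G\times G)$-lattice ${}_\alpha B$ has the same character and the
same reduction as the $p$-permutation lattice $B$. By \ref{lifting} (ii)
these lattices are isomorphic, so $\alpha$ is inner. Thus the injective
map $\Phi$ is also surjective.

For (ii), let $\hat\CO$ be the valuation ring of the field obtained by
adjoining a primitive $|G|$-th root of unity to $K$, and indicate
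extension of scalars to $\hat\CO$ by a hat. By our assumption on $k$, the
algebra $\hat B$ is a block with source idempotent $i$ and fusion system
$\CF$. As $\hat\CO$ is free of finite rank over $\CO$, the
Krull--Schmidt theorem shows that $\Out_1(B)\to\Out_1(\hat B)$ is
injective. We determine the image of $\Out_r(B)$.

Let $\beta\in\Aut_r(B)$. By (i), the class of $\hat\beta$ is
$\Phi(\zeta)$ for some $\zeta$, so
$\theta(\beta(ui))=\zeta(u)\theta(ui)$ for $u\in P$. The left side lies
in $\theta(ui)+\pi^r\CO$, and $\theta(ui)\in\CO^\times$. Hence
$\zeta(u)\in1+\pi^r\CO$.

Conversely, let $\zeta\in\Hom(P/\foc(\CF),1+\pi^r\CO)$. Choose
$\gamma\in\Aut_1(\hat B)$ representing $\Phi(\zeta)$ with
$\gamma(ui)=\zeta(u)ui$ for $u\in P$. Set
$$W=Bi\tenOP iB\ ,\qquad W'=Bi\tenOP{}_\zeta(iB)\ .$$
Then $W'/\pi^rW'\cong W/\pi^rW$ and
$\hat W'\cong\hat W\ten_{\hat B}{}_\gamma\hat B$. The second isomorphism
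shows that ${}_\gamma\hat B$ is a summand of $\hat W'$, and that the
bimodule endomorphism rings of $W$ and $W'$ have the same rank. Since $W$
is a $p$-permutation lattice, \ref{lifting} (i) implies that $W'$
satisfies the hypothesis of \ref{lifting} (iii). Hence so do $\hat W'$
and $W'/\pi^rW'$. Lift the summand $\bar B$ of $\bar W'$ to a summand $N$
of $W'$. By \ref{lifting} (iii) we have
$$\hat N\cong{}_\gamma\hat B\quad\text{and}\quad
N/\pi^rN\cong B/\pi^rB\ .$$
By \ref{lattice-para}, $N\cong{}_\beta B$ for some $\beta\in\Aut_r(B)$,
and the class of $\hat\beta$ is $\Phi(\zeta)$. Since $p$-power roots of
unity in $\CO$ lie in $1+\pi\CO$, this proves all assertions in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-source}]
Let $B$, $B'$ be the two blocks. A bimodule inducing a stable equivalence
of Morita type between them, over $\CO$ or $k$, has a unique
nonprojective indecomposable summand \cite[Theorem 4.14.2]{LiI}. Since
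projective summands lift, $\bar M$ is indecomposable. By a theorem of
Kessar and Linckelmann \cite[Theorem 1.13]{KL}, a stable equivalence of
Morita type between blocks over $k$, given by an indecomposable bimodule
with endopermutation source, lifts to one with the same properties over
$\CO$. Let $M'$ be such a lift of $\bar M$, and let $N'$ induce the
inverse equivalence.

The reduction of $M\ten_{B'}N'$ is the sum of $\bar B$ and a projective
bimodule. Lifting the latter and using \ref{lattice-para}, we see that
$M\ten_{B'}N'$ is the sum of ${}_\beta B$ and a projective bimodule, for
some $\beta\in\Aut_1(B)$. Tensoring with $M'$ and comparing nonprojective
summands gives $M\cong{}_\beta M'$. By \ref{main} (ii), $M$ is therefore
a summand of $Bi\tenOP{}_\zeta(iM')$ for some $\zeta$. The class of
lattices all of whose indecomposable summands have endopermutation
sources is closed under restriction, induction, direct summands, and
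tensoring with lattices of rank one. The result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-HH}]
Sending $\beta\in\Aut_r(B)$ to the derivation induced by
$\pi^{-r}(\beta-\Id)$ is a group homomorphism with kernel $\Aut_{2r}(B)$.
It maps the conjugations by elements of $1+\pi^rB$ onto the inner
derivations. Every inner automorphism in $\Aut_r(B)$ is such a
conjugation, because $Z(B)\to Z(B/\pi^rB)$ is surjective. Thus
$HH^1_B(B/\pi^rB)\cong\Out_r(B)/\Out_{2r}(B)$, and \ref{main} (ii)
applies.
\end{proof}

\section{On deformations of source algebras}

In this section $k$ is algebraically closed. Set $X_0=P/\hyp(\CF)$. By
\cite[Theorem 1.8]{Puighyp}, the source algebra $A$ has a $P$-stable
unitary subalgebra $A_1$ with $A_1\cap P=\hyp(\CF)$ and
$A=\bigoplus_uA_1u$, where $u$ runs over representatives of $X_0$ in $P$.
This makes $A$ an $X_0$-graded crossed product. We write $|a|$ for the
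degree of a homogeneous element $a$.

For a finite $p$-group $X$ set $A[X]=A\tenO\OX$, and let
$\epsilon:A[X]\to A$ be induced by the augmentation. Its kernel lies in
the radical of $A[X]$. Denote by $\CD_A(X)$ the set of isomorphism
classes of $A$-$A[X]$-bimodules $L$ which are free over $\OX$ and satisfy
$L\ten_{\OX}\CO\cong A$ as $A$-$A$-bimodules. A homomorphism $X\to X'$
induces a map $\CD_A(X)\to\CD_A(X')$ sending $L$ to $L\ten_{\OX}\OX'$.

Let $L$ be such a bimodule. By Nakayama's lemma and a comparison of
ranks, a preimage of $1\in A$ generates $L$ freely as a right
$A[X]$-module, and also as a left $A\tenO(\OX)^\op$-module. In
particular, $L\cong{}_\delta A[X]$ for some algebra homomorphism
$\delta:A\to A[X]$ with $\epsilon\circ\delta=\Id$. Conjugating $\delta$
by a unit of $A[X]$ does not change the isomorphism class of
${}_\delta A[X]$.

For a group homomorphism $\rho:X_0\to X$, define
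$\delta_\rho(a)=a\ten\rho(|a|)$ on homogeneous elements, and set
$L_\rho={}_{\delta_\rho}A[X]$.

\begin{Theorem}\label{deform}
The assignment $\rho\mapsto L_\rho$ induces a bijection, natural in $X$,
from the set of $X$-conjugacy classes of homomorphisms $X_0\to X$ to
$\CD_A(X)$.
\end{Theorem}

We need three lemmas.

\begin{Lemma}\label{fixed}
Let $Q\leq P$ and $\phi\in\Aut(Q)$, and let $Q$ act on $A$ by
$a\mapsto\phi(u)au^{-1}$. Let $\sigma,\tau:Q\to X$ be homomorphisms, and
let $w\in A[X]$ satisfy
$$(\phi(u)\ten\sigma(u))\,w=w\,(u\ten\tau(u))\qquad(u\in Q)\ .$$
If $\epsilon(w)$ has nonzero image in the Brauer quotient of $A$ for this
action, then $\sigma$ and $\tau$ are $X$-conjugate.
\end{Lemma}

\begin{proof}
Write $w=\sum_xw_x\ten x$. Then
$\phi(u)w_xu^{-1}=w_{\sigma(u)x\tau(u)^{-1}}$. If the action
$x\mapsto\sigma(u)x\tau(u)^{-1}$ of $Q$ on $X$ had no fixed point, then
$\epsilon(w)=\sum_xw_x$ would be a sum of relative traces from proper
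subgroups of $Q$. So there is a fixed point, and it conjugates $\tau$ to
$\sigma$.
\end{proof}

\begin{Lemma}\label{rigid}
Let $\delta:A\to A[X]$ be an algebra homomorphism with
$\epsilon\circ\delta=\Id$. There are a unit $w\in A[X]$ with
$\epsilon(w)=1$ and a homomorphism $\rho:P\to X$ such that
$w^{-1}\delta(u)w=u\ten\rho(u)$ for all $u\in P$.
\end{Lemma}

\begin{proof}
Let $(u,v,x)\in P\times P\times X$ act on $A[X]$ by
$w\mapsto\delta(u)w(v^{-1}\ten x^{-1})$. This lattice is free over $\OX$.
Its $X$-fixed points form a $P\times P$-module isomorphic to $A$, which
is a permutation module. By \ref{weiss}, $A[X]$ has a
$P\times P\times X$-stable basis $\Omega$. The group $X$ acts freely on
$\Omega$, and $\epsilon$ maps $\Omega/X$ bijectively onto a
$P\times P$-stable basis of $A$.

The local algebra $A^P$ is spanned by the $\Delta P$-orbit sums of this
basis. The sums over nontrivial orbits lie in the kernel of $\Br_P$,
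which is a proper ideal. Hence there is $w_0\in\Omega$ such that
$a=\epsilon(w_0)$ is a unit in $A^P$. Then $w_0$ is a unit. For $u\in P$,
the element $\delta(u)w_0(u^{-1}\ten1)$ of $\Omega$ also has image $a$,
so it equals $w_0(1\ten\rho(u))$ for some $\rho(u)\in X$. Thus
$w_0^{-1}\delta(u)w_0=u\ten\rho(u)$, which implies that $\rho$ is a
homomorphism. Take $w=w_0(a^{-1}\ten1)$.
\end{proof}

\begin{Lemma}\label{kernel}
Let $\delta:A\to A[X]$ be an algebra homomorphism with
$\epsilon\circ\delta=\Id$, and let $\rho:P\to X$ be a homomorphism with
$\delta(u)=u\ten\rho(u)$ for all $u\in P$. Then
$\hyp(\CF)\leq\ker(\rho)$, and $\delta$ is conjugate to $\delta_\rho$.
\end{Lemma}

\begin{proof}
Let $Q$ be $\CF$-centric and $\phi\in\Aut_\CF(Q)$. By \ref{block-para}
there is $a\in A$ with $\phi(u)a=au$ for $u\in Q$, having nonzero image
in the corresponding Brauer quotient. Lemma \ref{fixed}, applied to
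$w=\delta(a)$, shows that $\rho\circ\phi$ is $X$-conjugate to $\rho|_Q$.
By Alperin's fusion theorem the same holds for every $Q\leq P$ and every
$\phi\in\Aut_\CF(Q)$. Write $\rho\circ\phi=c_x\circ\rho|_Q$, where $c_x$
is conjugation by $x\in X$. Then $\rho\circ\phi^t=c_x^t\circ\rho|_Q$ for
all $t\geq1$. If $\phi$ has order $n$ prime to $p$, choose $t$ divisible
by $|X|$ and congruent to $1$ modulo $n$. This gives
$\rho\circ\phi=\rho|_Q$, whence $\hyp(\CF)\leq\ker(\rho)$.

Thus $\delta_\rho$ is defined, and it agrees with $\delta$ on $\OP$.
Since $A\tenOP A\to A$ splits, there is an element $\sum_ta_t\ten b_t$ of
$A\tenOP A$ which commutes with $A$ and satisfies $\sum_ta_tb_t=1$. The
element $w=\sum_t\delta(a_t)\delta_\rho(b_t)$ is well-defined, and
$\delta(a)w=w\delta_\rho(a)$ for all $a\in A$. It is a unit because
$\epsilon(w)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
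Conjugate homomorphisms give isomorphic bimodules, and naturality is
clear. Surjectivity follows from \ref{rigid} and \ref{kernel}. An
isomorphism $L_\rho\cong L_{\rho'}$ is left multiplication by a unit
$w\in A[X]$ with $\delta_{\rho'}(a)w=w\delta_\rho(a)$ for all $a\in A$.
Then $\epsilon(w)$ is a unit in $A^P$, so \ref{fixed}, with $Q=P$ and
$\phi=\Id$, shows that $\rho$ and $\rho'$ are conjugate.
\end{proof}

\section{Proof of Theorem \ref{hyp}}

Extending $\CO$ to a complete discrete valuation ring with algebraically
closed residue field preserves the blocks, their fusion systems, and
stable equivalences of Morita type. So we may assume that $k$ is
algebraically closed. Blocks are Morita equivalent to their source
algebras, so there is an indecomposable $A$-$A'$-bimodule $M$ inducing a
stable equivalence of Morita type. Fix any such $M$. There is an
$A'$-$A$-bimodule $N$ such that $M$, $N$ are projective on both sides and
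$$M\ten_{A'}N\cong A\oplus Y\ ,\qquad N\ten_AM\cong A'\oplus Y'$$
with projective bimodules $Y$, $Y'$. Since $P$ and $P'$ are nontrivial,
the indecomposable bimodules $A$, $A'$, $M$ are not projective. We use
the notation of the previous section, with primes for $A'$.

\begin{Lemma}\label{transport}
For every finite $p$-group $X$ there is a bijection
$F:\CD_{A'}(X)\to\CD_A(X)$, natural in $X$, such that
$F(L')\ten_AM\cong M\ten_{A'}L'$ as $A$-$A'[X]$-bimodules for all $L'$.
\end{Lemma}

\begin{proof}
The $A$-$A[X]$-bimodule $W=M\ten_{A'}L'\ten_{A'}N$ is projective, hence
free, over $\OX$, and $W\ten_{\OX}\CO\cong A\oplus Y$. By projectivity,
the inclusion of $Y$ lifts to a bimodule homomorphism $Y\tenO\OX\to W$.
This is a map of free modules over the local ring $\OX$ which is
injective modulo the radical, so it is split injective over $\OX$.
Projective modules over a symmetric $\CO$-algebra are relatively
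$\CO$-injective, so it splits as a bimodule homomorphism. Therefore
$W\cong L\oplus(Y\tenO\OX)$, with $L$ in $\CD_A(X)$.

The bimodule $L$ is indecomposable and nonprojective, because
$L\ten_{\OX}\CO\cong A$ is. Hence $L$ is determined up to isomorphism as
the nonprojective part of $W$, and we set $F(L')=L$. This is natural in
$X$, since change of rings along $\OX\to\OX'$ commutes with the tensor
products and preserves projective bimodules.

Since $L'$ is free both over $A'[X]$ and over $A'\tenO(\OX)^\op$, the
bimodules $Y'\ten_{A'}L'$ and $L'\ten_{A'}Y'$ are projective. It follows
that the analogous construction with $N\ten_A-\ten_AM$ is left inverse to
$F$, and by symmetry it is also right inverse. Tensoring $W$ with $M$ on
the right shows that $L\ten_AM$ and $M\ten_{A'}L'$ agree up to projective
summands. Applying $-\ten_{\OX}\CO$ to either of them gives $M$. So both
are indecomposable and nonprojective, and hence they are isomorphic.
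\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
By \ref{deform} there are homomorphisms $\rho:X_0\to X_0'$ and
$\rho':X_0'\to X_0$ with $F(L'_\Id)=L_\rho$ and
$F^{-1}(L_\Id)=L'_{\rho'}$. Naturality gives
$L_\Id=F(L'_{\rho'})=L_{\rho'\circ\rho}$, so $\rho'\circ\rho$ is an inner
automorphism of $X_0$ by \ref{deform}. Similarly $\rho\circ\rho'$ is
inner. Thus $\rho$ is an isomorphism, and passing to abelianisations
completes the proof of (i).

For (ii), identify $X_0$ and $X_0'$ via $\rho$, and call this group $X$.
By \ref{transport} we have
$$L_\Id\ten_AM\cong M\ten_{A'}L'_\Id\ .$$
Restrict the right action of $A'[X]$ on both sides along
$\delta'=\delta'_\Id:A'\to A'[X]$. The left side becomes $M\tenO\OX$,
with homogeneous elements $a\in A$, $a'\in A'$ acting by
$$a\cdot(y\ten x)\cdot a'=aya'\ten|a|\,x\,|a'|\ .$$
This is an $X$-graded bimodule, with components $M\ten x$. The right side
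has $M$ as a direct summand, because the bimodule homomorphism
$\delta':A'\to{}_{\delta'}A'[X]_{\delta'}$ is split by $\epsilon$. So $M$
is a direct summand of a graded bimodule.

The algebra $\Gamma=A\tenO(A')^\op$ is a crossed product graded by
$X\times X$, where $a\ten a'$ has degree $(|a|,|a'|^{-1})$. Let
$\Gamma_\Delta$ be the sum of the components indexed by the diagonal
subgroup. A graded bimodule is induced to $\Gamma$ from its identity
component, which is a $\Gamma_\Delta$-module. Conversely, every module
induced from $\Gamma_\Delta$ is a graded bimodule. By Green's
indecomposability theorem for crossed products, induction from
$\Gamma_\Delta$ to $\Gamma$ preserves indecomposable lattices. To recall
the argument, one reduces along a subnormal series to a normal subgroup
of index $p$. The endomorphism algebra of the induced module is then
graded by a group of order $p$ and has a local identity component. Modulo
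its graded radical it is $k$ or a twisted group algebra of a group of
order $p$ over $k$, so it is local. The Krull--Schmidt theorem now shows
that $M$ is itself induced from $\Gamma_\Delta$, and hence has a grading
$M=\bigoplus_xM_x$.

Suppose finally that $M$ induces a Morita equivalence. Then $M$ is a
progenerator as a right $A'$-module, hence as a right $A'_1$-module. Left
multiplication by elements of $P$ shows that all $M_x$ are isomorphic as
right $A'_1$-modules, so $M_1$ is a progenerator for $A'_1$. Since
$M\cong M_1\ten_{A'_1}A'$, the $A'_1$-endomorphisms of $M_1$ correspond
to the degree preserving $A'$-endomorphisms of $M$. The
$A'$-endomorphisms of $M$ are the left multiplications by elements of
$A$, and those preserving degrees come exactly from $A_1$. Thus $M_1$
induces a Morita equivalence between $A_1$ and $A'_1$.
\end{proof}

\end{document}
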